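# A short proof of Mathieu's characterization of self-similar nilpotent groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mathieu characterized, by gradings of the complex Lie algebra, the finitely generated torsion-free nilpotent groups that have a faithful self-similar action with dense orbits, and those that have a free self-similar action. We give a short elementary proof. An explicit product formula turns a rational derivation into the required automorphism, and a Bézout identity shows that the orbits are dense. The proof uses no algebraic groups, Chebotarev theorem, class groups or heights. A final section also recovers Mathieu's formula for the minimal size of the alphabet.

## 1. Introduction

Let $A$ be a finite nonempty alphabet. An action of a group $\Gamma$ on the space $A^\omega$ of infinite words is *self-similar* if for all $\gamma\in\Gamma$ and $a\in A$ there are $b\in A$ and $\gamma_a\in\Gamma$ with
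$$\gamma(aw)=b\,\gamma_a(w)\qquad\text{for all } w\in A^\omega .$$
Such an action induces an action on each $A^m$. Its orbits are dense if and only if it is transitive on every $A^m$.

Throughout, $\Gamma$ is a nontrivial finitely generated torsion-free nilpotent group, $\mathfrak n$ is its rational Malcev Lie algebra, and $\mathfrak z$ is the center of $\mathfrak n$. A subscript $\mathbb C$ denotes complexification. A *grading* is a decomposition $\mathfrak n_{\mathbb C}=\bigoplus_{k\in\mathbb Z}\mathfrak n_k$ with $[\mathfrak n_k,\mathfrak n_l]\subset\mathfrak n_{k+l}$. It is *special* if $\mathfrak n_0\cap\mathfrak z_{\mathbb C}=0$, and *very special* if $\mathfrak n_0=0$.

**Theorem** (Mathieu [M, Theorems 2 and 3]).

(I) *The following are equivalent:*

- *$\Gamma$ has a faithful self-similar action that is transitive on the alphabet;*
- *$\Gamma$ has a faithful self-similar action with dense orbits;*
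- *$\mathfrak n_{\mathbb C}$ has a special grading.*

(II) *The following are equivalent:*

- *$\Gamma$ has a free self-similar action;*
- *$\Gamma$ has a free self-similar action with dense orbits;*
- *$\mathfrak n_{\mathbb C}$ has a very special grading.*

### Previous work

Nekrashevych and Sidki [NS, N] described self-similar actions by virtual endomorphisms and studied free abelian groups. Berlatto and Sidki [BS] began the systematic study of nilpotent groups and constructed actions for all $\Gamma$ of class 2. More recently, Berlatto and Santos [BSa] constructed actions for two-generated $\Gamma$ of class 3.

The only proof of the general theorem that I know is Mathieu's. Its difficult direction, from a grading to an action, has two parts.

1. It finds a rational point of a torus at which no nontrivial character is an algebraic integer, subject to congruence conditions. This uses Chebotarev's theorem and the finiteness of the class group. It is applied through the existence and conjugacy theorems for maximal tori in the automorphism group [M, §§2–3].
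2. It proves density of orbits by developing a theory of heights and of minimal additive and multiplicative lattices [M, §§4, 6].

### What is new

The statements are Mathieu's. The contribution here is to replace both parts by direct arguments.

1. We start from a rational derivation, which linear algebra supplies, and replace each eigenvalue $\lambda$ by
$$\varphi(\lambda)=\prod_{\mu\in\Sigma}(1+N\mu)^{\operatorname{Tr}(\lambda\mu)} .$$
Here $\Sigma$ is a finite set of algebraic integers and $N$ is a sufficiently divisible integer. This gives a rational automorphism $h=uv^{-1}$ with coprime numerator and denominator (§4).
2. An identity $1=ur+v^ms$ gives a factorization of $\Gamma$ that carries transitivity from $A^m$ to $A^{m+1}$ (Lemma 6). No index has to be computed.

The easier steps (Lemma 1, Proposition 2 and Lemma 5) are versions of statements in [M, §§3, 5], and are proved here in full. Injectivity in Proposition 2 goes back to [BS]. Applying a homomorphism to the eigenvalues of a derivation is a classical device, in the spirit of Chevalley's replicas. The descent of an invertible derivation to the ground field is also standard; see [C, §1.2].

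### Conventions

We prove both parts at once.

- In case (I), put $V=\mathfrak z$, and call a self-similar action *admissible* if it is faithful and transitive on $A$.
- In case (II), put $V=\mathfrak n$, and call a self-similar action *admissible* if it is free.

It suffices to show that an admissible action yields a grading with $\mathfrak n_0\cap V_{\mathbb C}=0$ (§3), and that such a grading yields an admissible action with dense orbits (§§4–5). Put
$$\mathcal E=\{h\in\operatorname{Aut}(\mathfrak n):\ \text{no eigenvalue of } h|_V \text{ is an algebraic integer}\}.$$

## 2. Background

We use the following textbook facts of Malcev theory; see [Ma], [R, Chapter II] and [S, Chapter 6].

The Campbell–Hausdorff product $x\cdot y$ makes $\mathfrak n$ a group with identity $0$, in which the $k$-th power of $x$ is $kx$. We identify $\Gamma$ with a subgroup of this group. Its center is then $\Gamma\cap\mathfrak z$. Let $d=\dim\mathfrak n$.

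- **(M1)** There is a bijection $\mathbb Q^d\to\mathfrak n$ taking $\mathbb Z^d$ onto $\Gamma$, such that it and its inverse are polynomial with rational coefficients (Malcev coordinates).
- **(M2)** A subgroup $H\le\Gamma$ has finite index if and only if it contains a positive power of every element of $\Gamma$. In that case its Malcev algebra is also $\mathfrak n$, and every homomorphism $H\to\Gamma$ extends to a Lie algebra endomorphism of $\mathfrak n$.

Let $0=\mathfrak z_0\subset\mathfrak z_1=\mathfrak z\subset\mathfrak z_2\subset\cdots$ be the upper central series, which ends at $\mathfrak n$. Its terms are preserved by automorphisms and derivations. The Campbell–Hausdorff formula gives the additive congruences
$$x\cdot y\equiv x+y,\qquad y^{-1}\cdot x\cdot y\equiv x\pmod{\mathfrak z_{i-1}}\qquad(x\in\mathfrak z_i,\ y\in\mathfrak n).\tag{1}$$

We also use a fact about an endomorphism $g$ of a finite-dimensional rational vector space.

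- **(F)** Some eigenvalue of $g$ is an algebraic integer if and only if $g(F)\subset F$ for some nonzero finitely generated additive subgroup $F$.

Indeed, given such an $F$, the map $g$ has an integer matrix on $\mathbb QF$. Conversely, if $p\in\mathbb Z[t]$ is monic and vanishes at an eigenvalue, take $F=\mathbb Z[g]x$ with $0\ne x\in\ker p(g)$.

A *lattice* in $\mathfrak n$ is the additive group generated by a basis.

**Lemma 1.** *There are a lattice $\Lambda\supset\Gamma$ and an integer $M\ge1$ with $\Gamma+M\Lambda=\Gamma$. In particular, $\Gamma$ contains the lattice $M\Lambda$.*

*Proof.* Let $\pi$ be the map in (M1). The points of $\Gamma=\pi(\mathbb Z^d)$ have bounded denominators, so they lie in a lattice $\Lambda$. Write $\pi^{-1}$ in a basis of $\Lambda$, and let $M$ be a common denominator of its coefficients. Then $\pi^{-1}(x+My)-\pi^{-1}(x)\in\mathbb Z^d$ for all $x,y\in\Lambda$. So $x\in\Gamma$ implies $x+My\in\Gamma$. ∎

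We fix such $\Lambda$ and $M$.

## 3. From an action to a grading

Consider an admissible action, and let $H$ be the stabilizer of a letter $a$. The action is faithful, so the rule
$$\gamma(aw)=a\,f(\gamma)(w)\qquad(\gamma\in H)\tag{2}$$
defines a homomorphism $f:H\to\Gamma$. By (M2), it extends to an endomorphism $f$ of $\mathfrak n$.

**Proposition 2.** *The map $f$ lies in $\mathcal E$, and there is a grading with $\mathfrak n_0\cap V_{\mathbb C}=0$.*

*Proof.* Suppose $f\notin\mathcal E$. Then $f(F)\subset F$ for some nonzero finitely generated additive subgroup $F\subset V$. If $f$ is invertible, this is (F). Otherwise the nonzero ideal $\ker f$ contains some $x\in\mathfrak z\setminus\{0\}$, and we take $F=\mathbb Zx$. By Lemma 1 applied to $H$, we may multiply $F$ by a positive integer and assume $F\subset H$.

By (2), every element of $F$ fixes $aaa\cdots$. In case (II) this contradicts freeness.

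In case (I) we show by induction on $m\ge0$ that $F$ acts trivially on $A^m$, contradicting faithfulness. If $F$ acts trivially on $A^m$, then by (2) it fixes $aA^m$ pointwise. Its fixed set in $A^{m+1}$ is $\Gamma$-invariant, because $F$ is central. By transitivity on $A$, this set is all of $A^{m+1}$.

Hence $f\in\mathcal E$. Its eigenvalues generate a finitely generated subgroup $T\subset\mathbb C^\times$. Choose a homomorphism $\ell:T\to\mathbb Z$ that is nonzero on every eigenvalue of infinite order. This only requires avoiding finitely many hyperplanes in $\operatorname{Hom}(T,\mathbb Z)$.

The generalized eigenspaces $E_\alpha\subset\mathfrak n_{\mathbb C}$ of $f$ satisfy $[E_\alpha,E_\beta]\subset E_{\alpha\beta}$. So $\mathfrak n_k=\bigoplus_{\ell(\alpha)=k}E_\alpha$ defines a grading. The eigenvalues of $f$ on $\mathfrak n_0$ are roots of unity, hence algebraic integers. Therefore the $f$-invariant space $\mathfrak n_0\cap V_{\mathbb C}$ is zero. ∎

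## 4. From a grading to an automorphism

Two elements of a commutative ring are *coprime* if they generate the unit ideal.

**Lemma 3.** *Let $K\subset\mathbb C$ be a finite Galois extension of $\mathbb Q$ with ring of integers $\mathcal O$, and let $q\ge1$ be an integer. There are nonzero elements $u_\lambda\in1+q\mathcal O$, indexed by $\lambda\in\mathcal O$, such that:*

1. *$\sigma(u_\lambda)=u_{\sigma\lambda}$ for all $\sigma\in\operatorname{Gal}(K/\mathbb Q)$;*
2. *$u_\lambda$ and $u_{-\lambda}$ are coprime;*
3. *$\varphi(\lambda)=u_\lambda/u_{-\lambda}$ defines a homomorphism $(\mathcal O,+)\to K^\times$;*
4. *$\varphi(\lambda)\notin\mathcal O$ for $\lambda\neq0$.*

*Proof.* Let $\Sigma\subset\mathcal O\setminus\{0\}$ be a finite Galois-stable set that spans $K$ over $\mathbb Q$ and satisfies $\Sigma=-\Sigma$. Choose a positive multiple $N$ of $q$ that is divisible in $\mathcal O$ by all differences of distinct elements of $\Sigma$, and satisfies $N|\mu|>2$ for all $\mu\in\Sigma$.

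The numbers $1+N\mu$, for $\mu\in\Sigma$, are nonzero nonunits, since all their conjugates have modulus greater than $1$. They are pairwise coprime: a maximal ideal containing $1+N\mu$ and $1+N\nu$, with $\mu\ne\nu$, would contain $N(\mu-\nu)$, hence $N^2$, hence $N$, hence $1$.

With $\operatorname{Tr}=\operatorname{Tr}_{K/\mathbb Q}$, put
$$u_\lambda=\prod_{\mu\in\Sigma}(1+N\mu)^{\max(\operatorname{Tr}(\lambda\mu),\,0)} .$$
Property 1 follows from $\operatorname{Tr}(\sigma\lambda\,\sigma\mu)=\operatorname{Tr}(\lambda\mu)$. Property 2 holds because no factor occurs in both $u_\lambda$ and $u_{-\lambda}$. Property 3 holds because $\varphi(\lambda)=\prod_\mu(1+N\mu)^{\operatorname{Tr}(\lambda\mu)}$.

Let $\lambda\ne0$. The trace form is nondegenerate and $\Sigma=-\Sigma$ spans $K$, so $\operatorname{Tr}(\lambda\mu)<0$ for some $\mu\in\Sigma$. Thus $u_{-\lambda}$ is a nonunit. Being coprime to $u_\lambda$, it does not divide $u_\lambda$. This is property 4. ∎

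**Proposition 4.** *Suppose there is a grading with $\mathfrak n_0\cap V_{\mathbb C}=0$. Then there are commuting invertible $\mathbb Q$-linear maps $u,v:\mathfrak n\to\mathfrak n$ such that:*

(a) *$h=uv^{-1}$ belongs to $\mathcal E$;*

(b) *every element of the ring $R=\mathbb Z[u,v]$ maps $\Gamma$ into $\Gamma$ and each $\mathfrak z_i$ into $\mathfrak z_i$;*

(c) *$u$ and $v$ are coprime in $R$.*

The maps $u$ and $v$ themselves need not preserve the bracket.

*Proof.* Multiplication by $k$ on $\mathfrak n_k$ defines a derivation of $\mathfrak n_{\mathbb C}$ that is invertible on $V_{\mathbb C}$. Derivations are defined by rational linear equations, so $\operatorname{Der}(\mathfrak n_{\mathbb C})=\mathbb C\otimes\operatorname{Der}(\mathfrak n)$. Hence the polynomial $D\mapsto\det(D|_V)$ on the rational vector space $\operatorname{Der}(\mathfrak n)$ is nonzero. Choose $D\in\operatorname{Der}(\mathfrak n)$ invertible on $V$.

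Write all linear maps as matrices in a basis of $\Lambda$, and scale $D$ to have integer entries. Let $K$ be the splitting field of its characteristic polynomial, and $S\subset\mathcal O$ its set of eigenvalues. For $\lambda\in S$, let $P_\lambda\in K[D]$ be the projection of $K\otimes\mathfrak n$ onto the generalized eigenspace $W_\lambda$. Since $D$ is rational, $\sigma(P_\lambda)=P_{\sigma\lambda}$.

Choose $q\ge1$ so that all the matrices $(q/M)P_\lambda$ have entries in $\mathcal O$. Apply Lemma 3 and put
$$u=\sum_{\lambda\in S}u_\lambda P_\lambda,\qquad v=\sum_{\lambda\in S}u_{-\lambda}P_\lambda .$$
These matrices commute and are invertible. They are Galois-invariant, hence rational.

(a) The map $h$ acts on $W_\lambda$ by the scalar $\varphi(\lambda)$. Since $D$ is a derivation, $[W_\lambda,W_{\lambda'}]\subset W_{\lambda+\lambda'}$. As $\varphi$ is a homomorphism, $h$ is an automorphism. Since $D$ is invertible on $V$, we have $V\subset\bigoplus_{\lambda\ne0}W_\lambda$. So each eigenvalue of $h|_V$ equals $\varphi(\lambda)$ for some $\lambda\neq0$, and is not an algebraic integer.

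(b) The matrix
$$\frac{u-1}{M}=\sum_{\lambda\in S}\frac{u_\lambda-1}{q}\cdot\frac qM P_\lambda$$
has entries in $\mathcal O\cap\mathbb Q=\mathbb Z$, and likewise for $v$. So every $r\in R$ is an integer matrix congruent modulo $M$ to a scalar $k\in\mathbb Z$. For $\gamma\in\Gamma$ we have $k\gamma\in\Gamma$, and Lemma 1 gives $r(\gamma)\in k\gamma+M\Lambda\subset\Gamma$. Also $r$ is rational and lies in $K[D]$, so it preserves each $\mathfrak z_i$.

(c) By Lemma 3, $u$ and $v$ are coprime in the ring $B=\bigoplus_{\lambda\in S}\mathcal OP_\lambda\cong\mathcal O^S$. This ring contains $R$ and is a finitely generated $\mathbb Z$-module, so it is integral over $R$. By lying over, each maximal ideal of $R$ is contained in a maximal ideal of $B$. So no maximal ideal of $R$ contains both $u$ and $v$. ∎

## 5. From the automorphism to an action

We recall the standard construction [NS, N]. For any $h\in\operatorname{Aut}(\mathfrak n)$, put
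$$\Gamma_m=\Gamma\cap h^{-1}(\Gamma)\cap\dots\cap h^{-m}(\Gamma).$$
This subgroup contains a lattice by Lemma 1, so it has finite index in $\Gamma$ by (M2).

Take the alphabet $A=\Gamma/\Gamma_1$, and let $e$ be the trivial coset. Choose coset representatives $t_a\in\Gamma$ with $t_e=0$. Define recursively
$$\gamma(aw)=b\,\gamma_a(w),\qquad\text{where } b=\gamma a\in\Gamma/\Gamma_1,\quad\gamma_a=h(t_b^{-1}\cdot\gamma\cdot t_a)\in\Gamma .$$
Since $(\gamma\cdot\delta)_a=\gamma_{\delta a}\cdot\delta_a$, this defines compatible actions on the sets $A^m$. So it defines a self-similar action on $A^\omega$, which is transitive on $A$. We call it the *$h$-action*. We have
$$\gamma(ew)=e\,h(\gamma)(w)\qquad(\gamma\in\Gamma_1),\tag{3}$$
and by induction the stabilizer of $e^m\in A^m$ is $\Gamma_m$.

**Lemma 5.** *If $h\in\mathcal E$, the $h$-action is admissible.*

*Proof.* Suppose a nonzero $\gamma\in\Gamma\cap V$ fixes a word $a_1a_2\cdots$. Let $i$ be minimal with $\gamma\in\mathfrak z_i$. In both cases $\mathfrak z_i\subset V$. The elements
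$$\gamma_0=\gamma,\qquad\gamma_j=h(t_{a_j}^{-1}\cdot\gamma_{j-1}\cdot t_{a_j})$$
all lie in $\Gamma\cap\mathfrak z_i$, because inductively $\gamma_{j-1}$ fixes $a_ja_{j+1}\cdots$.

By (1), $\gamma_j\equiv h^j(\gamma)$ modulo $\mathfrak z_{i-1}$. So the images of the $h^j(\gamma)$, $j\ge0$, in $\mathfrak z_i/\mathfrak z_{i-1}$ lie in the image of $\Lambda\cap\mathfrak z_i$. They therefore generate a nonzero finitely generated subgroup that $h$ maps into itself. By (F), $h$ has an algebraic integer eigenvalue on $\mathfrak z_i/\mathfrak z_{i-1}$, hence on $V$. This is a contradiction.

Thus $\Gamma\cap V$ acts freely, which settles case (II). In case (I), the kernel of the action is a normal subgroup of a nilpotent group that meets the center trivially, so it is trivial. ∎

**Lemma 6.** *If $h=uv^{-1}$ is as in Proposition 4, the $h$-action has dense orbits.*

*Proof.* We first show that for every $m\ge1$,
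$$\Gamma=h(\Gamma_1)\cdot\Gamma_m.\tag{4}$$
Since $u$ and $v$ are coprime, so are $u$ and $v^m$. Write $1=ur+v^ms$ with $r,s\in R$.

We prove $\Gamma\cap\mathfrak z_i\subset h(\Gamma_1)\cdot\Gamma_m$ by induction on $i$, the case $i=0$ being trivial. For $\gamma\in\Gamma\cap\mathfrak z_i$, write
$$\gamma=x+y,\qquad x=ur(\gamma),\quad y=v^ms(\gamma).$$
Proposition 4(b) shows that:

- $x,y\in\Gamma\cap\mathfrak z_i$;
- $h^{-1}(x)=vr(\gamma)\in\Gamma$, so $x\in h(\Gamma_1)$;
- $h^j(y)=u^jv^{m-j}s(\gamma)\in\Gamma$ for $0\le j\le m$, so $y\in\Gamma_m$.

By (1), $x^{-1}\cdot\gamma\cdot y^{-1}\in\Gamma\cap\mathfrak z_{i-1}$. The induction hypothesis gives
$$\gamma\in x\cdot h(\Gamma_1)\cdot\Gamma_m\cdot y=h(\Gamma_1)\cdot\Gamma_m ,$$
which proves (4).

Now suppose $\Gamma$ is transitive on $A^m$, as it is for $m=1$. Since $\Gamma_m$ fixes $e^m$, equation (4) shows that $h(\Gamma_1)$ is transitive on $A^m$. By (3), $\Gamma_1$ is transitive on $eA^m$. Every orbit in $A^{m+1}$ meets $eA^m$, so $\Gamma$ is transitive on $A^{m+1}$. ∎

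**Proof of the Theorem.** An admissible action gives a grading with $\mathfrak n_0\cap V_{\mathbb C}=0$, by Proposition 2. Such a grading gives an admissible action with dense orbits, by Proposition 4 and Lemmas 5 and 6. Finally, in each of (I) and (II), the second condition trivially implies the first. ∎

## 6. Supplement: the minimal size of the alphabet

Mathieu also proved a quantitative companion to the Theorem. It is not needed above, but it follows from one more lemma.

For $h\in\operatorname{Aut}(\mathfrak n)$, scale the characteristic polynomial to a primitive integer polynomial with positive leading coefficient. Let $\operatorname{ht}(h)$ be that coefficient.

This agrees with the height in [M], which is the product of the norms of the denominator ideals $(1,\lambda)^{-1}$ of $\mathbb Q(\lambda)$, over Galois classes of eigenvalues $\lambda$ with multiplicity. Indeed, let $c\prod_j(t-\lambda_j)$ be the primitive minimal polynomial of $\lambda$, with $c>0$. Gauss's lemma for content ideals gives $(c)=\prod_j(1,\lambda_j)^{-1}$ in a splitting field, so $c$ is the norm in question.

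**Proposition 7** (Mathieu [M, §9.2]). *Let $\Gamma'$ range over the subgroups of $(\mathfrak n,\cdot)$ commensurable with $\Gamma$. The least size of the alphabet of an admissible action of some $\Gamma'$ is $\min_{h\in\mathcal E}\operatorname{ht}(h)$, where $\min\emptyset=\infty$. If finite, it is attained by an action with dense orbits.*

These $\Gamma'$ are exactly the cocompact lattices commensurable with $\Gamma$ in its real Malcev completion. They all have Malcev algebra $\mathfrak n$.

**Lemma 8.** *For $h\in\operatorname{Aut}(\mathfrak n)$, the indices $[\Gamma_m:\Gamma_{m+1}]$ are nonincreasing and eventually equal to $\operatorname{ht}(h)$.*

The abelian case is essentially the intrinsic Yuzvinski formula of [DGSV]. We give a direct proof.

*Proof.* The map $h$ induces an injection $\Gamma_{m+1}/\Gamma_{m+2}\to\Gamma_m/\Gamma_{m+1}$. So the indices are nonincreasing and eventually constant. It suffices to show that $[\Gamma:\Gamma_m]/\operatorname{ht}(h)^m$ stays between two positive constants.

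*An additive model.* Let $t$ act on the dual space $\mathfrak n^*$ as the transpose of $h$. Decompose $\mathfrak n^*$ into cyclic modules $\mathbb Q[t]/(p)$, with $p\in\mathbb Z[t]$ primitive of leading coefficient $c_p>0$. By Gauss's lemma, the product of the $c_p$ is $\operatorname{ht}(h)$.

Let $L^*$ be the lattice spanned by $1,t,\dots,t^{\deg p-1}$ in each summand. Let $L\subset\mathfrak n$ be its dual, and put $L_m=\bigcap_{j=0}^mh^{-j}(L)$. The dual of $L_m$ is $\sum_{j=0}^mt^jL^*$, which is spanned in each summand by the powers $t^k$ with $k<\deg p+m$.

For $k\ge\deg p$, Gauss's lemma shows that the order of $t^k$ modulo the $\mathbb Z$-span of the lower powers in $\mathbb Q[t]/(p)$ is $c_p$. Hence
$$[L:L_m]=[L_m^*:L^*]=\operatorname{ht}(h)^m .$$

*Comparison with $\Gamma$.* For a subgroup $X$ of $(\mathfrak n,+)$ or of $(\mathfrak n,\cdot)$, let $\operatorname{gr}X$ be the direct sum of the images of $X\cap\mathfrak z_i$ in $\mathfrak z_i/\mathfrak z_{i-1}$. By (1), it is an additive group. Indices multiply along the series, so $[X:Y]=[\operatorname{gr}X:\operatorname{gr}Y]$ for $Y\le X$.

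By Lemma 1, $CL\subset\Gamma\subset C^{-1}L$ for some integer $C\ge1$. Then $CL_m\subset\Gamma_m\subset C^{-1}L_m$ for all $m\ge0$, and so
$$C\operatorname{gr}L_m\subset\operatorname{gr}\Gamma_m\subset C^{-1}\operatorname{gr}L_m .$$
Comparing covolumes gives $C^{-2d}\le[\Gamma:\Gamma_m]/[L:L_m]\le C^{2d}$. ∎

*Proof of Proposition 7.* Given an admissible action of $\Gamma'$, Proposition 2 gives $f\in\mathcal E$ such that the stabilizer $H$ of a letter lies in $\Gamma'\cap f^{-1}(\Gamma')$. Lemma 8, applied to $\Gamma'$, gives $|A|\ge[\Gamma':H]\ge\operatorname{ht}(f)$.

Conversely, let $h\in\mathcal E$ and take $\Gamma'=\Gamma_k$ with $k$ large. Then $\Gamma'_m=\Gamma_{k+m}$ has index $\operatorname{ht}(h)^m$ in $\Gamma'$ for all $m$, by Lemma 8. So the $h$-action of $\Gamma'$ has $|A|=\operatorname{ht}(h)$, and the orbit of $e^m$ has $|A|^m$ elements. This action therefore has dense orbits, and it is admissible by Lemma 5. ∎
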